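\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\n}{\mathbf{n}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}

\title[The cycle map in all codimensions]{Weyl group invariants and the cycle map of a classifying space in all codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For an odd prime $p$, we determine the image of the cycle map modulo torsion, in every codimension, for the classifying spaces of $SL_{p^2}/\mu_p$ and $PGL_{p^2}$. It is described by explicit congruences. For $SL_n/\mu_m$ with $n$ cube-free, we show that the Chow ring and complex cobordism have the same image in integral cohomology modulo torsion.
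\end{abstract}
\maketitle

\section{Introduction}
\label{section:1}
Let $G$ be a complex reductive group, and consider Totaro's cycle map
\[
cl:CH^kBG\to H^{2k}(BG;\Z)
\]
from \cite{totaro-1997,totaro-1999}. Its failure to be surjective underlies the counterexamples to the integral Hodge conjecture in \cite{atiyah-hirzebruch}, and those modulo torsion in \cite{pirutka-yagita,antieau}. Antieau conjectured that for $G=SL_{p^2}/\mu_p$, $p$ odd, the image in $H^4(BG;\Z)=\Z$ is $p\Z$. Kameko \cite[Theorem 1.1]{kameko} and Tripathy \cite{tripathy} proved this, and Tripathy also found the image in codimension $3$ for $SL_n/\mu_p$. The second Chern classes of such groups had also been studied by Bermudez and Ruozzi \cite{bermudez-ruozzi}. These computations determine the image of $cl$ because $CH^kBG$ is generated $p$-locally by Chern classes for $k\le p$.

In arbitrary codimension, Vezzosi \cite{vezzosi} and Vistoli \cite{vistoli} treated $PGL_3$ and $PGL_p$, where every integral Weyl group invariant is algebraic. For $PGL_n$, Crowley and Gu \cite{crowley-gu} showed that every invariant comes from an integral cohomology class. Karpenko \cite{karpenko-spin,karpenko-envelopes} gave two necessary conditions for an invariant to be algebraic, one using Steenrod operations and one using reductive envelopes; see \cite{baek} for recent applications to spin groups.

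The aim of this paper is to extend Kameko's theorem to all codimensions. Let $p$ be odd and $m=p$ or $p^2$. Take $p^2$ variables $x_{ia}$ ($0\le i,a<p$), with elementary symmetric functions $c_j$, and one more variable $z$. The ring of Weyl group invariants of $GL_{p^2}/\mu_m$ is
\[
A=\{f\in\Z[c_1,\dots,c_{p^2},z]\;|\;f(x+s,z-ms)=f(x,z)\},
\]
where $s$ is added to every $x_{ia}$. Put
\[
\Theta_j=z^{p^j}\frac{\partial}{\partial z}+\sum_{i,a}x_{ia}^{p^j}\frac{\partial}{\partial x_{ia}}.
\]
For $f\in A$, reduce modulo $p$ and substitute
\begin{equation}\label{eq:sub}
x_{ia}=iy+av+\delta_{a0}\,\epsilon,
\end{equation}
where $\delta_{a0}$ is the Kronecker delta. Let $f_0,f_1\in\F_p[z,y,v]$ be the coefficients of $\epsilon^0$ and $\epsilon^p$ in the result.

\begin{theorem}\label{theorem:1.1}
Let $p$ be an odd prime, $m=p$ or $p^2$, and $G=SL_{p^2}/\mu_m$. The image of
\[
cl:CH^*BG\to H^*(BG;\Z)/\mathrm{torsion}\subset\Z[c_2,\dots,c_{p^2}]
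\]
consists of the polynomials $f|_{z=c_1=0}$, where $f\in A$ satisfies the following conditions.
\begin{itemize}
\item[(A)] For $j=1,2,3$, $\Theta_jf$ is congruent modulo $p$ to an element of $A$.
\item[(B)] If $p^2\nmid m$, then $\partial_zf_0=0$ and $\partial_z^{p-1}f_1=0$. If $p^2\mid m$, then $f_1=0$.
\end{itemize}
These $f$ themselves form the image of $CH^*B(GL_{p^2}/\mu_m)$ in $A$.
\end{theorem}

In each codimension, (A) and (B) are finitely many linear congruences modulo $p$. For $m=p$ and codimension $2$ we recover Kameko's theorem; see Remark~\ref{remark:6.4}. The cycle map factors through $MU^*(BG)\otimes_{MU^*}\Z$, and Totaro conjectured that the refined map is an isomorphism when $MU^*(BG)$ is concentrated in even degrees \cite{totaro-1999}. We prove a version modulo torsion that needs no evenness hypothesis.

\begin{theorem}\label{theorem:1.2}
Let $m$ divide $n$, and suppose that $p^3\nmid n$ for each prime $p$ dividing $m$. For $G=SL_n/\mu_m$ and for $G=GL_n/\mu_m$, the rings $CH^*BG$ and $MU^*(BG)$ have the same image in $H^*(BG;\Z)/\mathrm{torsion}$.
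\end{theorem}

We do not know whether the hypothesis $p^3\nmid n$ can be removed, and we make no claim about the torsion in $CH^*BG$.

The passage to $GL_n/\mu_m$ and condition (A) are instances of Karpenko's two constraints. Our main task is to prove sufficiency. We regard the invariants as the zeroth cohomology of the additive group, and use its higher cohomology to compute them modulo transfers. What remains is detected by \eqref{eq:sub}. For $m=p$, we realize it by Chern classes together with one explicit cycle of codimension $p^2+p-2$.

Section~\ref{section:2} reduces the problem to general linear groups of prime power degree. Section~\ref{section:3} treats degree $p$. In Section~\ref{section:4} we prove that (A) and (B) are necessary. Section~\ref{section:5} contains the main computation, and in Section~\ref{section:6} we construct the cycle and prove both theorems.

\section{General linear groups}
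\label{section:2}
In this section, $p$ is any prime and $m\geq1$ is fixed. Until the proofs of the theorems, Chow groups and cohomology have coefficients in $\Z_p$, and $MU$ is $p$-completed.

For a sequence $\n=(n_1,\dots,n_r)$ with sum $n$, put
\[
G(\n)=\Bigl(\prod GL_{n_i}\Bigr)/\mu_m=\Bigl(\prod GL_{n_i}\times\Gm\Bigr)/\{(c,c^{-m})\},
\]
and let $T$ be the diagonal torus. Then $S=CH^*BT=H^*(BT)$ is the subring of $\Z_p[x_1,\dots,x_n,z]$ fixed by the action $x_j\mapsto x_j+s$, $z\mapsto z-ms$ of the additive group $\Ga$. It is a direct summand, so $S/p\subset\F_p[x,z]$. We call the polynomial degree the \emph{weight}.

For a reductive subgroup $\Gamma$ of $G(n)$ containing $T$, with Weyl group $W_\Gamma$, let
\[
R(\Gamma)\subset M(\Gamma)\subset A(\Gamma)=S^{W_\Gamma},
\]
where $R(\Gamma)$ and $M(\Gamma)$ are the images of $CH^*B\Gamma$ and $MU^*(B\Gamma)$. For $\Gamma=G(\n)$ we write $R(\n)$, $M(\n)$, $A(\n)$. For $\Gamma\subset\Gamma'$, let $\tr:A(\Gamma)\to A(\Gamma')$ be the sum over $W_{\Gamma'}/W_\Gamma$. The following is the transfer of Gottlieb and Totaro; compare \cite[Theorem 2.1]{vezzosi}.

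\begin{lemma}\label{lemma:2.1}
We have $\tr R(\Gamma)\subset R(\Gamma')$.
\end{lemma}

\begin{proof}
Choose a smooth projective equivariant compactification $Y$ of $\Gamma'/\Gamma$ whose boundary has simple normal crossings. Lift a class in $CH^*B\Gamma=CH^*_{\Gamma'}(\Gamma'/\Gamma)$ to $Y$, multiply it by the top Chern class of the logarithmic tangent bundle, and integrate over $Y$. We compute the restriction to $T$ by the localization formula \cite{edidin-graham}. The fixed points in $\Gamma'/\Gamma$ form the set $W_{\Gamma'}/W_\Gamma$ and contribute $\tr$. The other fixed components contribute zero, because along each boundary divisor the logarithmic tangent bundle has a $T$-equivariantly trivial line subbundle.
\end{proof}

\begin{lemma}\label{lemma:2.2}
The restriction $MU^*(Y\times B\Gm)\to MU^*(Y\times B\mu_p)$ is surjective for every complex $Y$ of finite type. If $m\mid n$, restriction from $G(n)$ to $SL_n/\mu_m$ is surjective on $CH^*$ and on $MU^*$.
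\end{lemma}

\begin{proof}
Let $c$ be the Euler class of a line bundle on $Y$, let $F$ be the formal group law, and let $d\geq1$. We claim that $c+_F[d](t)$ is not a zero divisor in $MU^*(Y\times B\Gm)=MU^*(Y)[[t]]$. If $Y$ is finite, Landweber's theorem \cite{landweber} gives a finite filtration of $MU^*(Y)$ with quotients $MU^*/(p,v_1,\dots,v_{h-1})$, $h\geq0$. Over each of these domains $[d](t)\ne0$. Since $c$ is nilpotent, the claim follows. For general $Y$ we pass to the limit over skeleta; there is no $\lim^1$, as the groups are compact.

The first assertion now follows from the Gysin sequence, with $c=0$ and $d=p$. Next, $B(SL_n/\mu_m)$ is the $\Gm$-bundle over $BG(n)$ defined by the determinant. This gives the assertion for $CH^*$. Multiplication by the center induces an injection $MU^*(BG(n))\to MU^*(BG(n)\times B\Gm)$ which takes the Euler class $c$ of the determinant to $c+_F[n/m](t)$. So $c$ is not a zero divisor, and the Gysin sequence applies again.
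\end{proof}

We shall use the familiar stratification of matrices by rank; compare \cite{rimanyi}. Let $V_a,V_b$ be the standard representations of $GL_a,GL_b$, and let $0\le r\le\min(a,b)$. Let $Y_r$ be the variety of triples $(K,I,\phi)$, where $K\subset V_a$ has codimension $r$, $I\subset V_b$ has dimension $r$, and $\phi:V_a/K\to I$ is linear. Pull back to $Y_r$ by means of $V_a/K$, $K$, $V_b/I$, and push forward along the proper map $Y_r\to\mathrm{Hom}(V_a,V_b)$. For $h=CH$, $MU$ or $H$ this defines
\[
\psi_r:h^*BG(r,a-r,b-r,\n)\to h^*BG(a,b,\n),
\]
raising codimension by $(a-r)(b-r)$. Zero entries are omitted. The same construction applies to the rings $X(\n)=H^*(B\prod GL_{n_i})\subset\Z_p[x]$.

\begin{lemma}\label{lemma:2.3}
The sum of the maps $\psi_r$ is surjective on $CH^*$ and $MU^*$, and
\[
\bigoplus_rX(r,a-r,b-r,\n)\to X(a,b,\n)
\]
is an isomorphism of $\Ga$-modules.
\end{lemma}

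\begin{proof}
The maps of rank $r$ form one orbit. Its stabilizer is an extension of $G(r,a-r,b-r,\n)$ by a unipotent group. The map from $Y_r$ is an isomorphism over this orbit and misses the maps of higher rank. Surjectivity follows from the localization sequences by descending induction on $r$. For $X$, all orbits have even equivariant cohomology, so the sequences are short exact and the sum is bijective. By the localization formula, $\psi_r$ multiplies by a ratio of products of differences $x_i-x_j$ and then symmetrizes. Hence it commutes with $\Ga$.
\end{proof}

\begin{corollary}\label{corollary:2.4}
If $R(p^e)=M(p^e)$ for every power $p^e$ dividing all entries of $\n$, then $R(\n)=M(\n)$. The same holds with $A$ in place of $M$.
\end{corollary}

\begin{proof}
Since $A(\n)=X(\n)[z]^{\Ga}$, the sum of the $\psi_r$ is also surjective on $A$. We use induction on the sum of the entries. If $\n$ has at least two entries, use Lemma~\ref{lemma:2.3} and a second induction on the weight: the terms with $r>0$ have smaller sum, the term with $r=0$ has smaller weight, and the new greatest common divisor divides the old one. If $\n=(n)$ and the $p$-part $p^e$ of $n$ is less than $n$, restrict to $G(p^e,n-p^e)$ and apply Lemma~\ref{lemma:2.1}, noting that $\binom n{p^e}$ is prime to $p$.
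\end{proof}

\section{The additive group}
\label{section:3}
In this section, we collect what we need about the cohomology of $\Ga$. From here until the proofs of the theorems, $p$ is odd and $m=pm'$.

For a graded $\Ga$-module $Y$, let $\Omega(Y)$ be the normalized cobar complex, with terms $Y\otimes(s\Z_p[s])^{\otimes j}$, and let $H^*(Y)$ be its cohomology. Our complexes are bounded in each weight. If an algebra $Y$ contains an element $w$ with $w\mapsto w+s$, then $Y=H^0(Y)[w]$ is acyclic; we call $w$ a \emph{slice}. By \cite[I.4.27]{jantzen},
\[
H^*(\F_p)=\Lambda(h_0,h_1,\dots)\otimes\F_p[b_0,b_1,\dots],
\]
where $h_j=[s^{p^j}]$ and $b_j=\beta h_{j+1}$, with $\beta$ the integral Bockstein. The Frobenius kernel has cohomology $\Lambda(h_0)\otimes\F_p[b_0]$. The classes $h_0$ and $b_j$ are integral, and $H^*(\Z_p)$ vanishes in weights not congruent to $0$ or $1$ modulo $p$.

Let $C$ be a cyclic group of order $p$ with generator $\sigma$. Its Tate cohomology is $\hH^*(C,\F_p)=\Lambda(u)\otimes\F_p[t^{\pm1}]$, where $t=\beta u$. It acts on $p$-th tensor powers by cyclic permutation.

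\begin{lemma}\label{lemma:3.1}
Let $Y$ be a graded $\Ga$-algebra, free of finite rank in each weight. There is a multiplicative spectral sequence
\[
E_2=\Lambda(h_0)\otimes\F_p[b_0,t^{\pm1}]\otimes H^*(Y/p)^{(1)}\Longrightarrow\hH^*(C,\Omega(Y^{\otimes p})).
\]
Here $(1)$ multiplies weights by $p$, $h_j^{(1)}=h_{j+1}$, $b_j^{(1)}=b_{j+1}$, and $g^{(1)}$ detects $g^{\otimes p}$ for $g\in H^0(Y)$. If $Y$ has a slice, the spectral sequence collapses, its abutment is $\hH^*(C,H^0(Y^{\otimes p}))$, and the odd part of this ring lies in weights congruent to $1$ modulo $p$.
\end{lemma}

\begin{proof}
The map $g\mapsto g^{\otimes p}$ identifies $\hH^*(C,Y^{\otimes p})$ with $(Y/p)^{(1)}[t^{\pm1}]$, where $(Y/p)^{(1)}$ is the Frobenius twist. Filtering by cobar degree gives $E_2=H^*((Y/p)^{(1)})[t^{\pm1}]$. The Frobenius kernel acts trivially on the twist, and its cohomology classes extend to $\Ga$. So the Hochschild--Serre spectral sequence gives the stated form of $E_2$. If $Y$ has a slice, then $H^*(Y/p)=H^0(Y)/p$, and all generators are permanent cycles.
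\end{proof}

In particular, for $S'=H^0(\Z_p[x_0,\dots,x_{p-1}])$ we have
\begin{equation}\label{eq:cyclic}
\hH^*(C,S')=\Lambda(h_0)\otimes\F_p[b_0,t^{\pm1}].
\end{equation}
The substitution $x_a=av$ modulo $p$ kills transfers but not $\prod_{a\in\Z/p}(x_{a+1}-x_a)$. Hence this product represents a unit multiple of $b_0/t$.

Let $B=\Z_p[x_0,\dots,x_{p-1}]^{\Sigma_p}$, and let $\St$ be the $\Ga$-module of polynomials in $w$ of degree less than $p$. There is an exact sequence
\begin{equation}\label{eq:st}
0\to\Z_p\to\St\xrightarrow{d/dw}\St\xrightarrow{\pi}\Z_p\to0,
\end{equation}
where $\pi$ takes the coefficient of $w^{p-1}$. Its class is $\pm b_0$, because $(w+s)^{p-1}-w^{p-1}$ is the derivative of $((w+s)^p-w^p-s^p)/p$. Putting $w=x_0$ identifies $B\otimes\St$ with $X(1,p-1)$, which has a slice. Then $\pi$ becomes the Gysin map of a projective bundle: $\pi(g)$ is the sum of the $p$ cyclic permutations of $g/\prod_{a\ne0}(x_0-x_a)$. It follows that, for $Y=B^{\otimes k}$ with $k\geq1$, the map
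\begin{equation}\label{eq:period}
b_0:H^j(Y)\to H^{j+2}(Y)
\end{equation}
is bijective for $j>0$, and surjective with kernel $\pi H^0(Y\otimes\St)$ for $j=0$.

Put $\Delta=-\prod_{a\ne b}(x_a-x_b)$. The cohomology in the next lemma is known from higher real $K$-theory (see \cite{hill}), and its degree zero part appears in \cite{vistoli}.

\begin{lemma}\label{lemma:3.2}
Modulo $(p,\epsilon^2)$, the substitution $x_a=av+\delta_{a0}\epsilon$ takes $c_1$ to $\epsilon$, $\Delta$ to $v^{p(p-1)}$, and $\pi H^0(B\otimes\St/p)$ to zero. We have $H^0(B)/\pi H^0(B\otimes\St)=\F_p[\Delta]$, and $H^*(B)$ agrees with $\Lambda(h_0)\otimes\F_p[\Delta,b_0]$ in positive degrees.
\end{lemma}

\begin{proof}
The values of $c_1$ and $\Delta$ follow from $\sum_{a\ne0}a=\sum_{a\ne0}a^{-1}=0$ in $\F_p$. Let $h$ be a translation invariant rational function, regular at $(av)_a$. The sum of its cyclic permutations takes the value $ph+\epsilon\sum_a\partial h/\partial x_a=0$. This proves the first assertion.

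We have $H^0(B)=S'^{\Sigma_p}$. We also have $H^1(B)=H^1(\Sigma_p,S')$, since $\Z_p[x]$ is $\Ga$-acyclic and $H^1(\Sigma_p,\Z_p[x])=0$. In \eqref{eq:cyclic}, the normalizer of $C$ fixes $h_0,b_0$ and acts on $t$ by a faithful character of $\F_p^\times$. So $\hH^0(\Sigma_p,S')$ and $H^1(\Sigma_p,S')$ are free over $\F_p[(b_0/t)^{p-1}]$ on $1$ and $h_0$, respectively. Transfers from the trivial group lie in the image of $\pi$. By the first assertion, $\Delta$ is a unit multiple of $(b_0/t)^{p-1}$ and no power of it is in that image. Now use \eqref{eq:period}.
\end{proof}

Since $\beta c_1=h_0$ and $\beta h_1=b_0$, we obtain
\begin{equation}\label{eq:modp}
H^*(B/p)=\pi H^0(B\otimes\St)+\F_p[\Delta,b_0]\{1,c_1,h_0,h_1\}.
\end{equation}
Clearly $R(1)=A(1)$, so $R(1,p-1)=A(1,p-1)$ by Corollary~\ref{corollary:2.4}. Moreover, $A(p)=H^0(B)[z+m'c_1]$, and $\pm\Delta$ is a Chern class of the adjoint representation. Hence $R(p)=A(p)$, as in \cite{vistoli}, and therefore
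\begin{equation}\label{eq:levi}
R(p,\dots,p)=A(p,\dots,p).
\end{equation}

Now let $X=B^{\otimes p}$, with variables $x_{ia}$ in the $i$-th factor, $i\in\Z/p$. Let $\Delta_i$ be the $i$-th copy of $\Delta$, and put
\[
r_{ij}=\prod_{a,b}(x_{ia}-x_{jb}),\qquad D=\prod_i\Delta_i,\qquad N=\prod_ir_{i+1,i}.
\]
Let $Q$ be the quotient of $H^0(X)$ by the annihilator of $b_0$.

\begin{lemma}\label{lemma:3.3}
In positive degrees, $H^*(X)$ agrees with $\Lambda(h_0)\otimes Q[b_0]$. We have $Q=\F_p[\Delta,r_{10},\dots,r_{p-1,0}]$, where $\Delta$ is the common image of the $\Delta_i$, and
\[
\hH^*(C,Q)=\F_p[\Delta,N,t^{\pm1}]\otimes\Lambda(u,e),
\]
where $e$ has degree $1$ and weight $p^2$. The substitution $x_{ia}=w_i+av$ modulo $p$ factors through $Q$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:2.3} with $a=b=p$. The summands with $0<r<p$ have a slice, namely the mean of $r$ variables. The map $\psi_p$ is the inclusion of a tensor factor, and $\psi_0$ is multiplication by a resultant. By iteration, $H^j(X)=H^j(B)[r_{10},\dots,r_{p-1,0}]$ for $j>0$. Thus $Q$ is a polynomial ring on $\Delta_0$ and the $r_{i0}$.

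The substitution kills $\pi H^0(X\otimes\St)$, since it turns the sum defining $\pi$ into $p$ equal terms. It takes $\Delta_i$ to $v^{p(p-1)}$ and $r_{ij}$ to $\varphi(w_i)-\varphi(w_j)$, where $\varphi(w)=w^{p^2}-v^{p(p-1)}w^p$. So it is injective on $Q$, and it identifies $Q$ equivariantly with $(S'/p)[\Delta]$, the weights of $S'$ being multiplied by $p^2$. Finally, use \eqref{eq:cyclic} and $\hH^*(C,S'/p)=\hH^*(C,S')\otimes\Lambda(u)$.
\end{proof}

\section{Necessary conditions}
\label{section:4}
In this section, we prove (A) and (B) for cobordism classes. We work with
\[
L=G(p,\dots,p)\subset\Gamma=L\rtimes C\subset G(p^2).
\]
Then $A(\Gamma)=H^0(X[z])^C$. Conditions (A) and (B) make sense for $f\in A(\Gamma)$, with $A(\Gamma)$ in place of $A$. Let $\rho$ be the substitution \eqref{eq:sub}, taken modulo $(p,\epsilon^{2p})$. Define the ideal
\[
J=\tr A(L)+\pi^{\otimes p}H^0(X[z]\otimes\St^{\otimes p})^C\subset A(\Gamma).
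\]

\begin{lemma}\label{lemma:4.1}
We have $J\subset R(\Gamma)$ and $\rho(J)=0$. For $f\in A(\Gamma)$, we have $\rho(f)=f_0+\epsilon^pf_1$ with $f_0,f_1\in\F_p[z,y^p,v^{p^2(p-1)}]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:3.1} for $Y=\Z_p[x_0,\dots,x_{p-1}]$, the ring $S^C$ is generated by transfers and the elements
\[
z+m'\sum_ix_{i0},\qquad\prod_i(x_{i+1,0}-x_{i0}),\qquad\prod_i(x_{ia}-x_{i0}).
\]
These are Chern classes of representations of $T\rtimes C$, so $R(T\rtimes C)=S^C$. Let $g\in H^0(X[z]\otimes\St^{\otimes p})^C\subset S^C$. Up to a unit, $\pi^{\otimes p}g$ is the push-forward of $g\prod_i\prod_{0<a<b}(x_{ia}-x_{ib})$ along the flag variety of $L$, which is a projective $\Gamma$-variety. Together with \eqref{eq:levi}, this gives $J\subset R(\Gamma)$.

Modulo $p$, the substitution $x_{ia}=iy+x_a$ kills transfers to $S^C$, and takes the displayed elements to $z$, $y^p$, $(x_a-x_0)^p$. So it takes any $g\in S^C$ to a sum $\sum z^ky^{pl}g_{kl}^p$ with translation invariant $g_{kl}$. For $g\in A(\Gamma)$ the $g_{kl}$ are symmetric, and the last assertion follows from \eqref{eq:modp} and Lemma~\ref{lemma:3.2}. The sum defining $\pi^{\otimes p}g$ has $p^p$ terms, and terms in the same $C$-orbit become equal under the substitution. So $\pi^{\otimes p}g$ goes to $\sum z^ky^{pl}(\pi g_{kl})^p$, and Lemma~\ref{lemma:3.2} gives $\rho(J)=0$.
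\end{proof}

Fix $\zeta=e^{2\pi\sqrt{-1}/p}$, and let $V_i$ be the standard representation of the $i$-th factor $GL_p$. The element acting on each $V_i$ by $\zeta^i$ generates a central subgroup $Z\cong\mu_p$ of $\Gamma$. Together with the diagonal copy of $G(p)$, it gives a homomorphism
\[
G(p)\times Z\times C\to\Gamma.
\]
Let $y,t$ be the first Chern classes of the standard characters of $Z,C$. Take a class in $MU^*(B\Gamma)$ with image $f\in M(\Gamma)$. Pull it back, restrict to the torus of $G(p)$, and pass to mod $p$ cohomology. By Lemma~\ref{lemma:2.2}, the result is a polynomial
\[
\tilde f\in(A(p)/p)[y,t],
\]
whose value at $t=0$ is $f(iy+x_a,z)$. Put $\wp(w)=w^p-t^{p-1}w$.

\begin{proposition}\label{proposition:4.2}
Every $f\in M(\Gamma)$ satisfies \textup{(A)} and \textup{(B)}. Moreover, the substitution $x_a=av+\delta_{a0}\epsilon$ takes $\tilde f$ to a polynomial $\sum_k\Phi_k\,\wp(\epsilon)^k$ with $\Phi_k\in\F_p[z,t,\wp(y),\wp(v)]$, and
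\begin{equation}\label{eq:phi}
m'\partial_z\Phi_0=-t^{p-1}\Phi_1,\qquad f_0=\Phi_0|_{t=0},\qquad f_1=\Phi_1|_{t=0}.
\end{equation}
\end{proposition}

\begin{proof}
The Landweber--Novikov operations lift the reduced powers $P^k$. So the image of $MU^*$ in the mod $p$ cohomology of any space is stable under them. On $S/p$ we have $\Theta_1=P^1$ and $\Theta_{j+1}=[P^{p^j},\Theta_j]$, which gives (A).

Conjugation by the diagonal matrix with entries $\zeta^{ik_a}$ fixes $T$ and multiplies $\sigma$ by $\mathrm{diag}(\zeta^{k_a})\in G(p)$. Conjugation by the one with entries $\zeta^{i(i+1)/2}$ multiplies $\sigma$ by the generator of $Z$. Hence $\tilde f$ is invariant under $x_a\mapsto x_a+k_at$ for all $k_a\in\F_p$, and under $y\mapsto y+t$. After the substitution, it is thus invariant under adding $t$ to any one of $y,v,\epsilon$. This gives the expansion.

Recall that $A(p)=H^0(B)[z+m'c_1]$. By Lemma~\ref{lemma:3.2}, the image of $\tilde f$ modulo $\epsilon^2$ is a polynomial in $z+m'\epsilon,y,v,t$. Comparing coefficients of $\epsilon$ gives \eqref{eq:phi}. Condition (B) follows, since $\partial_z^p=0$.
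\end{proof}

\section{Tate cohomology}
\label{section:5}
In this section, we study the invariants not involving $z$. Put
\[
A_0=H^0(X)^C,\qquad J_0=\tr H^0(X)+\pi^{\otimes p}H^0(X\otimes\St^{\otimes p})^C.
\]
By Lemma~\ref{lemma:3.2}, $\rho(D)=v^{p^2(p-1)}$ and $\rho(N)=y^{p^3}-v^{p^2(p-1)}y^{p^2}$. Let $P_0$ be the polynomial ring over $\F_p$ on these two elements. Let $P_1$ be the $P_0$-module spanned by the monomials $y^{pl+p^2k}$ with $l+k<p$. They form a basis, since their exponents are distinct and less than $p^3$. All congruences between weights below are modulo $p$.

\begin{proposition}\label{proposition:5.1}
Let $f\in A_0$ be homogeneous of weight $d$.
\begin{itemize}
\item[(1)] If $d\not\equiv0,1$, then $f\in J_0$.
\item[(2)] If $d\equiv0$, then $\rho(f)\in P_0+\epsilon^pP_1$, and $\rho(f)=0$ implies $f\in J_0$.
\item[(3)] If $d\equiv1$ and $\Theta_jf$ is congruent modulo $p$ to an element of $A_0$ for $j=1,2,3$, then $f\in J_0$.
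\end{itemize}
\end{proposition}

Write $\Omega=\Omega(X)$. We compute the graded commutative ring
\[
K=\hH^*(C,\Omega)=H^*(\Ga\times C,X)[t^{-1}]
\]
in two ways. We put $t=1$ in $K$, so that only the parity of the degree is retained. Let $K^+$ be the subring of even degree and weight $\equiv0$. Let $\cJ\subset K$ be the ideal which is the image of $\hH^*(C,\Omega(X\otimes\St^{\otimes p}))$ under $\pi^{\otimes p}$. Its even part is the image of $J_0$.

The first computation is Lemma~\ref{lemma:3.1} for $Y=B$. The classes $h_1,h_2$ are permanent cycles, because they come from the spectral sequence for $Y=\Z_p$, which collapses. So is $c_1^{(1)}$, since $E_2$ vanishes in weight $p$ and cobar degree at least $3$. By \eqref{eq:modp}, the spectral sequence collapses. We conclude the following.
\begin{itemize}
\item[(K1)] $K$ lies in weights $\equiv0,1$, and its elements of weight $\equiv1$ are multiples of $h_0$. The class $b_0$ is not a zero divisor.
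\item[(K2)] Modulo $\cJ$, we have $K^+=\cE+\gamma\cE$, where $\cE=\F_p[b_0,b_1,D]$ and $\gamma$ is any class of weight $p$ detected by $c_1^{(1)}$.
\end{itemize}

The second computation uses the multiplicative filtration
\[
F_j=\mathrm{Im}\bigl(\hH^*(C,\tau_{\le j}\Omega)\to K\bigr)
\]
and its spectral sequence $E_2^{i,j}=\hH^i(C,H^j(X))$. Note that $\cJ\subset F_0$. By Lemma~\ref{lemma:3.3}, the rows $j>0$ agree with those of
\[
\F_p[\Delta,N]\otimes\Lambda(u,e)\otimes\Lambda(h_0)\otimes\F_p[b_0].
\]
Among them, the even rows have weight $\equiv0$ and the odd rows have weight $\equiv1$.

We need two restriction maps. The point \eqref{eq:sub} is moved by $\sigma$ only by a translation, so it is fixed by a copy of $C$ in $\Ga\times C$. Restriction to it extends $\rho$ to $K$, with $\rho(b_j)=y^{p^{j+1}}$ for a suitable sign of $u$. When $\epsilon=0$, the point of $\operatorname{Spec}X$ is also fixed by the translations $\F_pv$. Restriction to this group of order $p^2$ gives a ring homomorphism
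\[
\rho':K\to\F_p[y,v,t']\otimes\Lambda(u,u'),
\]
where $u'$ and $t'=\beta u'$ belong to the second cyclic factor. On mod $p$ cohomology this restriction takes $h_j$ to $u'v^{p^j}+uy^{p^j}$ and $b_j$ to $t'v^{p^{j+1}}+ty^{p^{j+1}}$. Thus, for $\eta_0=\beta(h_1h_2)$ and $\eta_1=\beta(uh_1)$,
\[
\rho'(\eta_0)=(t'u-u')(v^py^{p^2}-v^{p^2}y^p),\qquad\rho'(\eta_1)=-(t'u-u')v^p.
\]
The map $\rho'$ is injective on $\cE$. Classes in $F_0$ are inflated from $C$, so their images do not involve $u'$ or $t'$. Since $b_0\cJ\subset F_0$, it follows that $\rho'(\cJ)=0$.

\begin{lemma}\label{lemma:5.2}
In the second spectral sequence, $b_1,\eta_0,\eta_1$ are detected by unit multiples of $\Delta b_0,eb_0,ub_0$. No differential hits a row $j>0$. The map $K\to\hH^*(C,\tau_{>j}\Omega)$ is surjective for $j>2p$, and in weights $\equiv0$ also for $j=2p$.
\end{lemma}

\begin{proof}
The three classes have degree at most $3$ and weight $\equiv0$, so they lie in $F_2$. By the formulas for $\rho'$, they do not lie in $F_0$. Their weights and parities leave only the stated possibilities in row $2$.

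Now $\Delta^p$, $N$, $h_0$, $b_0$, $\Delta b_0$, $eb_0$ and $ub_0$ are permanent cycles. Hence so is every element of a row $j\geq2p+2$, and this gives the surjectivity. Suppose that $d_rx\ne0$ lies in a positive row, with $r$ minimal. The positive rows of $E_r$ are then subgroups of those of $E_2$, so $b_0^{p+1}d_rx\ne0$. But $b_0^{p+1}x$ is a permanent cycle, a contradiction.
\end{proof}

In weight $p$ and even degree, the positive rows are spanned by $b_0$. So we may choose $\gamma$ in $F_0$, that is, in the image of $A_0$. Since $Q$ vanishes in weight $p$, we have $\rho'(\gamma)=0$. A representative of $\gamma$ equals $c_1^{\otimes p}$ modulo transfers from $X$, so $\rho(\gamma)=\epsilon^p$. Using (K2) and $\rho'$, we find modulo $\cJ$ that
\begin{equation}\label{eq:rel}
b_1^p-Db_0^p\in N+\gamma\cE,\qquad b_2-Db_1\in N+\gamma\cE,\qquad\eta_0\eta_1=\gamma\xi,
\end{equation}
where $\xi\in\cE$ has weight $p^2+p$. In the same way $\gamma^2$ is a scalar multiple of $\gamma b_0$ modulo $\cJ$, and applying $\rho$ shows that $\gamma^2\in\cJ$.

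\begin{lemma}\label{lemma:5.3}
Modulo $\cJ$, the ring $K^+$ is a free $\F_p[D,N]$-module on the elements $b_0^lb_1^k$ and $\gamma b_0^lb_1^k$, where $l\geq0$ and $0\le k<p$. For $j\geq0$, the submodule $F_{2j}$ is spanned by the $b_0^lb_1^k$ with $l+k\le j$ and the $\gamma b_0^lb_1^k$ with $l+k\le j+p-1$.
\end{lemma}

\begin{proof}
These elements span by (K2), \eqref{eq:rel} and $\gamma^2\in\cJ$. Write $\xi=cb_0^{p+1}+c'b_0b_1$. The class $\gamma\xi$ is detected by a unit multiple of $ueb_0^2$. If $c=0$, it is of the form $b_1x$. Then either $x\in F_0$ and $b_1x\in F_2$, or $b_1x$ is detected by a multiple of $\Delta$. Both are impossible, so $c\ne0$.

Thus $\xi$ is detected by $cb_0^{p+1}$. By Lemma~\ref{lemma:5.2}, $x\in F_{2j}$ if and only if $\xi x\in F_{2j+2p+2}$. Up to units, the products of $\xi$ with the listed elements are detected by
\[
\Delta^kb_0^{l+k+p+1}\qquad\text{and}\qquad ue\Delta^kb_0^{l+k+2}.
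\]
These are linearly independent over $\F_p[\Delta^p,N]$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:5.1}]
In weights $\not\equiv0,1$, both $K$ and the positive rows vanish. So $\hH^0(C,H^0(X))$ vanishes there, which proves (1).

Next, we prove (2). The image of $f$ in $K$ lies in $F_0$. By Lemma~\ref{lemma:5.3}, $\rho$ maps $F_0\cap K^+$ onto $P_0\oplus\epsilon^pP_1$, with kernel $\cJ\cap K^+$. It remains to show that $f\in J_0$ when its image in $K$ is zero.

Let $\mathcal P$ be the resolution $\Z_p\to\St\to\St$ of $\Z_p$ from \eqref{eq:st}, placed in degrees $-2,-1,0$. Then $\mathcal P^{\otimes p}$ is a resolution of $\Z_p$ over $\Ga\times C$. Its projection to the term of degree $-2p$ defines the Evens norm $\nu\in H^{2p}(\Ga\times C,\Z_p)$, which restricts to $\pm b_0^p$ on $\Ga$. Consider
\[
\nu f\in H^{2p}(C,\Omega)=H^{2p}(C,\tau_{\le2p}\Omega).
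\]
It vanishes in $K$, hence in $\hH^{2p}(C,\tau_{\le2p}\Omega)$ by the surjectivity in Lemma~\ref{lemma:5.2}. In this top degree, the kernel of the map to Tate cohomology consists of the transfers from $H^{2p}(X)=b_0^pH^0(X)$. Therefore $\nu f=\nu\tr(g)$ for some $g\in H^0(X)$, and we may assume that $\nu f=0$.

Now $f$ comes from $H^0(\Ga\times C,X\otimes\mathcal P')$, where $\mathcal P'\subset\mathcal P^{\otimes p}$ is the subcomplex in degrees greater than $-2p$. Every term of $X\otimes\mathcal P'$ is $\Ga$-acyclic. The terms are induced from the trivial subgroup of $C$, except for one summand $X\otimes\St^{\otimes p}$ in each of the degrees $0$ and $-p$, with weights shifted by multiples of $p$. By Lemma~\ref{lemma:3.1} for $Y=B\otimes\St$, the group $H^p(\Ga\times C,X\otimes\St^{\otimes p})$ vanishes in weights $\equiv0$. So only the term of degree $0$ contributes to the hypercohomology group, and $f\in J_0$.

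Finally, we prove (3). For $q=p^j$, deform $\Ga$ over $\Z_p[\kappa]/(\kappa^2)$ to the group law
\[
a+b-\kappa\bigl((a+b)^q-a^q-b^q\bigr)/p,
\]
whose logarithm is $a+\kappa a^q/p$. This group acts on $X[\kappa]/(\kappa^2)$ by translation. Its cobar complex is an extension of $\Omega$ by $\kappa\Omega$, and defines a morphism $\theta_j:\Omega\to\Omega[1]$ in the derived category of $C$-modules. On $K$ it induces a derivation raising weights by $q-1$, with $\theta_jh_0=\pm b_{j-1}$. By (K1),
\begin{equation}\label{eq:theta}
\theta_j(h_0\phi)=\pm b_{j-1}\phi\qquad\text{for $\phi\in K$ of weight $\equiv0$.}
\end{equation}
Since $H^3(\Z_p)$ vanishes in weight $p+q-1$, the cocycle $b_0$ lifts to the deformation. So the morphism $\theta_j$ commutes with multiplication by $b_0$. If $\Theta_jf\equiv g$ modulo $p$ with $g\in A_0$, then $f+\kappa(\Theta_jf-g)/p$ is an invariant lift of $f$. Thus, for $j=1,2,3$,
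\[
\theta_jf=0\quad\text{in }H^1(C,\Omega)=H^1(C,\tau_{\le1}\Omega).
\]

By \eqref{eq:theta} for $j=1$ and (K1), the image of $f$ in $K$ is zero. So its class in $\hH^0(C,\tau_{\le0}\Omega)$ is the boundary of some $\omega\in\hH^{-1}(C,\tau_{>0}\Omega)$. By naturality of truncation, $\theta_j\omega\in\hH^0(C,\tau_{>1}\Omega)$ has zero boundary, so it lifts to $K$. It suffices to show that $\omega$ lifts to $K$, for then $f$ is a transfer.

Fix an integer $s>p$. By \eqref{eq:period} and Lemma~\ref{lemma:5.2}, multiplication by $b_0^s$ identifies $\hH^*(C,\tau_{>i}\Omega)$ with $K/F_{i+2s}$ for $i\geq0$. Represent $b_0^s\omega$ by $h_0\phi$ with $\phi\in K^+$. By \eqref{eq:theta}, the elements $b_0\phi$, $b_1\phi$, $b_2\phi$ vanish in
\[
W=K^+/\bigl(b_0^sK^++F_{2s}\cap K^+\bigr).
\]
By Lemma~\ref{lemma:5.3}, all multiples of $\gamma$ vanish in $W$, and $W$ is free over $\F_p[D,N]$ on the $b_0^lb_1^k$ with $l<s<l+k$ and $k<p$.

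We may change $\phi$ by elements of $b_0^sK^++F_{2s-2}\cap K^+$. This affects neither the three vanishing statements nor the question whether $\omega$ lifts. By Lemma~\ref{lemma:5.3} again, we may therefore assume that
\[
\phi=\sum_{l<s\le l+k,\ k<p}g_{lk}b_0^lb_1^k,\qquad g_{lk}\in\F_p[D,N].
\]
From $b_0\phi=0$ in $W$ we get $g_{lk}=0$ for $l<s-1$. By \eqref{eq:rel}, $N\phi=(b_2-Db_1)\phi=0$ in $W$, so $g_{s-1,k}=0$ for $k\geq2$. Then $b_1\phi=g_{s-1,1}b_0^{s-1}b_1^2$ vanishes in $W$, and $2<p$. Hence $\phi=0$, and (3) holds.
\end{proof}

\section{Algebraic cycles}
\label{section:6}
In this section, we construct the remaining cycles and prove the theorems.

\begin{proposition}\label{proposition:6.1}
If $p\mid m'$, then $\rho(R(\Gamma))$ contains $P_0[z]$. If $p\nmid m'$, it contains $P_0[z^p]$ and $\epsilon^pz^dP_1$ for all $d\not\equiv-1\bmod p$.
\end{proposition}

\begin{proof}
Up to sign, $D$ and $N$ are Chern classes of $\bigoplus\mathrm{End}(V_i)$ and $\bigoplus\mathrm{Hom}(V_i,V_{i+1})$. If $p\mid m'$, the character $z+(m/p^2)\sum x_{ia}$ of $\Gamma$ maps to $z$, and we are done.

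Suppose that $p\nmid m'$. Let $\mathcal L_i$ be the character $z+m'\sum_ax_{ia}$ of $L$. The top Chern class of $\bigoplus\mathcal L_i$ maps to $z^p+m'\epsilon^p$. Consider the representation
\[
U=\bigoplus_i\mathrm{Hom}(V_i,V_{i+1})\oplus\bigoplus_i\mathcal L_i
\]
of $\Gamma$, with points $(\phi_i,s_i)$. Let $U_0$ be the open set where all $\phi_i$ are invertible and all $s_i$ are nonzero. On $U_0$ put
\[
g=\phi_{p-1}\cdots\phi_0\in GL_p,\qquad k_i=\det(\phi_i)^{m'}s_i/s_{i+1}\in\Gm.
\]
This is a smooth map from $U_0$ onto the group $\{(g,k)\;|\;\prod k_i=\det g^{m'}\}$. Let $U_1$ be the inverse image of the subgroup $\{(c,c^{m'},\dots,c^{m'})\;|\;c\in\Gm\}$. It is smooth, closed in $U_0$ and $\Gamma$-invariant, and its normal space is $\mathfrak{pgl}_p\oplus\mathbb C^p/\mathbb C$. Its closure in $U$ defines a class
\[
\Psi\in CH^{p^2+p-2}B\Gamma.
\]
Let $\Phi_0,\Phi_1$ be the polynomials attached to $\Psi$ by Proposition~\ref{proposition:4.2}.

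For $j,k\in\F_p$, define a homomorphism $(\Z/p)^2\to G(p)\times Z\times C$ as follows. The first generator goes to $(\mathrm{diag}(\zeta^a),\zeta^j,1)$. The second goes to $(\zeta^k,1,\sigma)$, where $\zeta^k$ lies in the central factor $\Gm$ with character $z$. Let $t',t$ be the corresponding Chern classes. The pull-back of $\Psi$ is the value of $\Phi_0$ at $v=t'$, $y=jt'$, $z=kt$.

This group fixes the point of $U_0$ at which every $\phi_i$ is the permutation matrix $\phi$ of $a\mapsto a-j$, and $s_i=\zeta^{ki}$. There $g=1$ and $k_i=\zeta^{-k}$. If $k\ne0$, the point is outside the closure of $U_1$, so the pull-back of $\Psi$ is zero. If $k=0$, the pull-back is the Euler class of the normal space. On $\mathfrak{pgl}_p$ the generators act by conjugation with $\mathrm{diag}(\zeta^a)$ and $\phi^{\pm1}$. This representation contains the trivial character if $j=0$, and is the sum of all nontrivial characters otherwise. On $\mathbb C^p/\mathbb C$ the first generator acts trivially and the second by cyclic permutation. In all cases, then,
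\[
\Phi_0|_{v=t',\,y=jt',\,z=kt}=j^{p-1}(k^{p-1}-1)\,\wp(t')^{p-1}t^{2p-2}.
\]

Let $E=\sum_{d=0}^{2p-2}e_dz^dt^{2p-2-d}$ be the coefficient of $\wp(y)^{p-1}\wp(v)^0$ in $\Phi_0$. Since $\wp(jt')=j\wp(t')$, comparison of the coefficients of $\wp(t')^{p-1}$ and then of $j^{p-1}$ gives $\sum e_dk^d=k^{p-1}-1$ for all $k\in\F_p$. By \eqref{eq:phi}, $\partial_zE$ is divisible by $t^{p-1}$, so $e_d=0$ for $d>p$. Hence $e_{p-1}=1$. By \eqref{eq:phi} again, $\Psi_1$ contains $z^{p-2}y^{p(p-1)}$ with nonzero coefficient. For reasons of weight, Lemma~\ref{lemma:4.1} and (B) now show that
\[
\Psi_0=0,\qquad\Psi_1=z^{p-2}H(z^p,y^p),
\]
where $H$ is a form of degree $p-1$ in which $(y^p)^{p-1}$ occurs.

Put $\mathcal M=\{f_1\;|\;f\in R(\Gamma),\ f_0=0\}$. This is a module over $P_0[z^p]$. Pull back a Chow class along the multiplication $\Gamma\times Z\times\Gm\to\Gamma$. The mod $p$ Chow ring of the source is a polynomial ring in two variables over $CH^*B\Gamma/p$, and under $\rho$ the pull-back translates $y$ and $z$ by these variables. Taking coefficients, we see that $\mathcal M$ is stable under $\partial/\partial z$ and $\partial/\partial(y^p)$. Differentiating $\Psi_1$ and using induction on $l$, we get $z^dy^{pl}\in\mathcal M$ for $d\le p-2$ and $l\le p-1$.

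The module $\mathcal M$ is also stable under reduced powers, since these act on Chow groups \cite{brosnan} and commute with the linear substitution $\rho$. For $k\le l<p$ and $d<p$, we have
\[
P^{pk}(z^dy^{pl})=\binom lkz^dy^{p(l-k)+p^2k}.
\]
Thus $z^dP_1\subset\mathcal M$ for all $d\not\equiv-1$. In particular $\epsilon^p\in\rho(R(\Gamma))$, and hence $z^p\in\rho(R(\Gamma))$.
\end{proof}

To pass from $A_0$ to $A(\Gamma)$, we use the following lemma.

\begin{lemma}\label{lemma:6.2}
Suppose that $g\in A(\Gamma)$ has weight $d$ divisible by $p$, and that its reduction modulo $p$ does not involve $z$. Then $g$ is congruent modulo $p$ to an element of $A_0$.
\end{lemma}

\begin{proof}
Number the variables $x_1,\dots,x_{p^2}$. For $h\in S$ of weight $d$, put
\[
p^2r(h)=\sum_jh(x,-mx_j)+\frac m2\sum_{j,l}(x_l-x_j)^2\frac{\partial^2h}{\partial x_j\partial z}(x,-mx_j).
\]
Let $h'=\partial_zh(x,0)$. The first sum is congruent to $-mc_1h'$ modulo $p^2$. Modulo $p$ we have $\sum_j\partial h'/\partial x_j\equiv0$ and $\sum_jx_j\partial h'/\partial x_j\equiv-h'$. So the second term is congruent to $mc_1h'$ modulo $p^2$, and $r(h)$ is integral. It is translation invariant and free of $z$. The map $r$ commutes with $\Sigma_{p^2}$, and $r(h)=h$ if $h$ is free of $z$.

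Now write $g=g(x,-mx_1)+ph$ with $h\in S$. Then $r(g)=g(x,-mx_1)+p\,r(h)$ lies in $A_0$ and is congruent to $g$.
\end{proof}

\begin{proposition}\label{proposition:6.3}
We have $R(p^2)=M(p^2)$, and this ring consists of the elements of $A(p^2)$ satisfying \textup{(A)} and \textup{(B)}.
\end{proposition}

\begin{proof}
Let $\mathcal A\subset A(\Gamma)$ be the graded subgroup defined by (A) and (B). It contains $R(\Gamma)$ by Proposition~\ref{proposition:4.2}. We first show that $\mathcal A=R(\Gamma)$.

Let $f\in\mathcal A$ be homogeneous, with leading term $gz^d$ as a polynomial in $z$. Then $g\in A_0$. The divided derivatives $\partial^{[k]}=\partial_z^k/k!$ preserve $A(\Gamma)$, and for $q=p^j$ we have
\[
\partial^{[d]}\Theta_jf\equiv\Theta_jg+(d-q+1)\,\partial^{[d-q+1]}f\mod p,
\]
where the last term is omitted if $d<q$. So $g$ satisfies (A) in $A(\Gamma)$. If its weight is congruent to $1$, Lemma~\ref{lemma:6.2} shows that it satisfies the hypothesis of Proposition~\ref{proposition:5.1}(3). By that proposition, either $g\in J_0$, or $\rho(g)$ is a nonzero element of $P_0+\epsilon^pP_1$.

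If $g\in J_0$, then $gz^d$ is the leading term of an element of $J$. Indeed, we can multiply by $(z+m'\sum_ax_{0a})^d$ before applying $\tr$, and by $(z+m'\sum_ix_{i0})^d$ before applying $\pi^{\otimes p}$. Subtracting this element lowers $d$ and does not change $\rho(f)$. By repeating this, we see that $\rho(f)=0$ implies $f\in J$, and that otherwise the leading term of $\rho(f)$ lies in $z^{d'}(P_0+\epsilon^pP_1)$ for some $d'$. By (B) and Proposition~\ref{proposition:6.1}, this leading term lies in $\rho(R(\Gamma))$. Induction on the degree of $\rho(f)$ in $z$ gives $f\in R(\Gamma)+J=R(\Gamma)$.

The index of $W_\Gamma=\Sigma_p\wr C$ in $\Sigma_{p^2}$ is prime to $p$. So, by Lemma~\ref{lemma:2.1}, an element of $A(p^2)$ satisfying (A) and (B) lies in $R(p^2)$. Conversely, an element of $M(p^2)\subset M(\Gamma)$ satisfies (B), and it satisfies (A) in $A(p^2)$ by the first paragraph of the proof of Proposition~\ref{proposition:4.2}.
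\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:1.1}]
In each weight we are comparing finitely generated abelian groups, so we may complete at each prime. At $p$, the last assertion is Proposition~\ref{proposition:6.3}. At a prime not dividing $m$, we have $R(n)=A(n)$ for every $n$. Indeed, putting $z=0$ embeds $A(n)$ in the polynomial ring on the $c_k$, and the $m$-th Adams operation applied to the standard representation gives a virtual representation of $G(n)$ with Chern classes $m^kc_k$. Conditions (A) and (B) hold on $pA$, so they impose nothing at such a prime. The assertion for $SL_{p^2}/\mu_m$ follows from Lemma~\ref{lemma:2.2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:1.2}]
By Lemma~\ref{lemma:2.2}, it suffices to prove $R(n)=M(n)$ at each prime $p$. The case $p\nmid m$ was settled above. If $p\mid m$, Corollary~\ref{corollary:2.4} reduces us to $n=1,p,p^2$. For odd $p$, these cases are covered by Section~\ref{section:3} and Proposition~\ref{proposition:6.3}.

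Let $p=2$ and $m=2m'$. The ring $A(2)=\Z_2[(x_1-x_2)^2,z+m'c_1]$ is generated by Chern classes. So $R=A$ for the sequences $(2)$, $(2,2)$ and $(1,3)$, and only $n=4$ remains.

Suppose that $m'$ is odd. Then $S$ is a polynomial ring on $\lambda=2z+m'c_1$ and $y_i=z+m'(x_1+x_{i+1})$, $i=1,2,3$. The group $\Sigma_4$ permutes the $y_i$ and replaces an even number of them by $\lambda-y_i$. Put $q_i=y_i(\lambda-y_i)$ and
\[
w=\tr_{\Sigma_3}^{\Sigma_4}(y_1y_2y_3)=4y_1y_2y_3-2\lambda\sum_{i<j}y_iy_j+\lambda^2\sum_iy_i.
\]
The ring $S$ is free over $\Z_2[\lambda,q_1,q_2,q_3]$ on the square-free monomials in the $y_i$. The invariants of the Klein four group have rank $2$. Since $4$ and $\lambda^2$ have no common factor, $1$ and $w$ form a basis for them. Hence $A(4)$ is generated by $\lambda$, $w$ and the symmetric functions of the $q_i$. As $\prod(1+\lambda+q_i)$ is the total Chern class of the virtual representation with weights $y_i,\lambda-y_i$, we get $R(4)=A(4)$.

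Suppose that $m'$ is even. Fan \cite[Section 5]{fan} proved that the translation invariant symmetric polynomials in four variables are generated by
\[
\alpha_2=-\sum_{i<j}(x_i-x_j)^2,\qquad\alpha_3=\sum_i\prod_{j\ne i}(x_i-x_j),
\]
and two elements $\alpha_4\equiv c_2^2$, $\alpha_6\equiv c_3^2$ modulo $(2,c_1)$. Together with $z+(m/4)c_1$, they generate $A(4)$. Substitute $x=(0,v,y,y+v)$ modulo $2$. Then $c_1$ goes to zero, and $c_2,c_3$ go to the Dickson generators $d_2,d_3$ of $\F_2[y,v]^{GL_2(\F_2)}$. So the kernel of the substitution on $A(4)$ is the ideal $(2,\alpha_2,\alpha_3)$. This ideal is contained in the sum of the transfers from $A(2,2)$ and $A(1,3)$, hence in $R(4)$. The total Chern class of the adjoint representation goes to $(1+d_2+d_3)^4$.

It is therefore enough to show that $f\in M(4)$ goes into $\F_2[d_2^4,d_3^4,z]$. The construction of $\tilde f$ in Section~\ref{section:4}, and its invariance under $x_a\mapsto x_a+k_at$, remain valid for $p=2$. At $x_a=av$ we obtain an element of $\F_2[v^2,y,z,t]$ invariant under $v\mapsto v+t$. It is a polynomial in $v^4+t^2v^2,y,z,t$. Putting $t=0$, we see that the image of $f$ is a polynomial in $v^4,y,z$. By symmetry it is a polynomial in $v^4,y^4,z$. Being $GL_2(\F_2)$-invariant, it lies in $\F_2[d_2^4,d_3^4,z]$.
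\end{proof}

\begin{remark}\label{remark:6.4}
Let us evaluate Theorem~\ref{theorem:1.1} for $m=p$ in weight $2$. An element $f\in A$ is determined by $f(x,0)=ac_2+bc_1^2$, through $f=f(x+z/p,0)$. This polynomial is integral exactly when $p\mid a$. Then $f$ is congruent modulo $p$ to a linear combination of $zc_1$ and $c_1^2$. Condition (B) holds because \eqref{eq:sub} kills $c_1$. Condition (A) holds because $c_1$ and $z^{k-1}c_1$, for $p\nmid k$, are reductions of multiples of the elements $c_1+pz$ and $p^{-1}\sum(z+px_{ia})^k$ of $A$. So the image of $CH^2B(SL_{p^2}/\mu_p)$ is $p\Z\cdot c_2$, which is the result of \cite{kameko,tripathy}.
\end{remark}

\end{document}
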